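\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mX}{{\mathcal X}}

\title{Exact area laws for the entropy and capacity of entanglement of scalar fields in flat and cosmological spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the area law, with its exact coefficient, for a free scalar field on Srednicki's radial lattice in $1+2$ and $1+3$ dimensions. The result covers the entropy, the capacity of entanglement, the higher cumulants of the modular Hamiltonian and the R\'enyi entropies of order $\alpha>1/2$. It holds for massive and massless vacua, at any fixed time after a quench, and for the Bunch-Davies state. The coefficient per unit area is the same for the sphere and the strip.

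In Minkowski spacetime we express the coefficients through elliptic integrals. In particular, Srednicki's constant, known numerically as $0.295431$, equals $(4\ln2-1)/6$. In de Sitter space we find the late-time behaviour for $0\le m^2<5H^2/4$. The ratio of capacity to entropy tends to $2/(2\nu-1)$, where $\nu=\sqrt{9/4-m^2/H^2}$. For the massless field this proves the numerically observed limit $C/S\to1$, and both quantities grow as $|\eta|^{-2/3}$.
\end{abstract}

\section{Introduction}
\label{s0}
The vacuum of a quantum field is entangled across any surface, and the resulting entropy scales with the area of that surface \cite{bombelli,srednicki}. The standard example is Srednicki's computation for a free massless field on a lattice of concentric spheres, which gave $S\simeq0.30R^2$. The coefficient was later refined to $0.295(1)$ \cite{riera} and $0.295431$ \cite{lohmayer}, and it was approximated by an expansion in the inverse mass \cite{katsinis}. The model remains in use for numerical work in flat and curved backgrounds, see e.g. \cite{cosmo,dsnum,govindarajan,bellucci}. For harmonic systems on cubic and more general lattices there are rigorous bounds proportional to the area \cite{plenio,cramer}, but they do not determine the coefficient.

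The entropy $S$ is the mean of the modular Hamiltonian. Its variance $C$ is called the capacity of entanglement \cite{yao,boer}. Andrzejewski \cite{andrzejewski} studied both quantities numerically and made three observations. First, $C$ obeys an area law, and $C/S$ is the same for the sphere and the strip. Second, the area law persists for some time after a quench in flat space, and at all times in de Sitter (dS) space. Third, for the massless field in dS space $C/S$ appears to approach one at late times.

Here we turn these observations into theorems, extend them to a large class of states and entanglement measures, and compute the constants. The guiding picture is that, near a large sphere, a partial wave looks like a homogeneous chain with squared mass $m^2+l(l+1)/R^2$. This picture is known as an approximation, see e.g. Appendix E of \cite{guenther}; the corresponding reduction for flat walls is standard \cite{hertzberg,cotler}. We show that it gives the leading term exactly. This requires estimates that are uniform in the angular momentum and do not rely on a mass gap. We then use the known entanglement spectrum of the chain \cite{peschel} to evaluate the coefficient. To our knowledge, neither the closed form of Srednicki's constant nor the late-time laws in dS space have been obtained before.

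Sec.~\ref{s1} describes the model and states the general area law. Sec.~\ref{s2} evaluates the coefficients for the sphere in Minkowski spacetime, and Sec.~\ref{s3} treats the strip. Expanding universes are the subject of Sec.~\ref{s4}, and we conclude in Sec.~\ref{s5}. The technical estimates are proved in Appendices \ref{aA}--\ref{aC}.

\section{Setup}
\label{s1}
We work in $d=2$ or $3$ spatial dimensions with unit lattice spacing. The discretized field splits into independent chains \cite{srednicki,andrzejewski},
\be
\label{ham}
\mathcal H=\frac12\sum_{j=1}^N\pi_j^2+\frac12\phi^T\big(\Lambda+M^2(t)\big)\phi .
\ee
In flat space $M^2=m^2(t)$. In a $(1+3)$-dimensional FLRW space the time is the conformal time $\eta$, and $M^2=m^2a^2-a''/a$.

For the spherical geometry the chains are labelled by $l\geq0$. The multiplicity is $2l+1$ for $d=3$ and $2-\delta_{l0}$ for $d=2$. We have
\be
\Lambda=\Lambda^0+L^2D^{-2},\qquad L^2=l(l+d-2),\qquad D={\rm diag}(1,\dots,N),
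\ee
\be
\label{form}
\phi^T\Lambda^0\phi=\sum_{j=1}^N\Big(j+\frac12\Big)^{d-1}\left(\frac{\phi_j}{j^{(d-1)/2}}-\frac{\phi_{j+1}}{(j+1)^{(d-1)/2}}\right)^2,\qquad\phi_{N+1}=0 .
\ee
Thus $\Lambda$ is tridiagonal, with
\be
\Lambda_{j,j+1}=-t_j,\qquad t_j=\left(\frac{(j+1/2)^2}{j(j+1)}\right)^{(d-1)/2}\le\frac98 .
\ee
The subsystem $\mA$ consists of the sites $j\le n$, and $R=n+1/2$.

We consider pure Gaussian states in which twice the covariance matrix of $(\phi,\pi)$ equals $\gamma(\Lambda)$. Here
\be
\gamma(\lambda)=\begin{pmatrix}X(\lambda)&Y(\lambda)\\Y(\lambda)&P(\lambda)\end{pmatrix}>0,\qquad\det\gamma=1,
\ee
is the same smooth function of $\lambda>0$ for all chains. Put $\omega=\sqrt\lambda$, $Z={\rm diag}(\omega^{1/2},\omega^{-1/2})$ and $\mE=Z\gamma Z-1$. We call the state \emph{regular} if, for some $\beta\ge0$,
\begin{align}
\|\partial_\lambda^i\gamma\|&\le c_i\lambda^{-\beta-i}&&\text{for }\lambda\le2,\quad i=0,1,2,\dots,\label{R1}\\
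\|\mE\|+\|\partial_\omega\mE\|&\le c/\omega&&\text{for }\omega\ge1.\label{R2}
\end{align}
So any power singularity is allowed in the infrared, while the high modes must be close to their vacuum. Appendix \ref{aB} shows that the ground states with $m\ge0$ and the Bunch-Davies states are regular. It also shows that regularity survives evolution over a finite time with any bounded, piecewise continuous $M^2(t)$.

The reduced state of each chain is a product of thermal oscillators with eigenvalues $(1-\xi_j)\xi_j^{i}$, $i=0,1,\dots$. We write
\be
\xi_j=e^{-2u_j},\qquad x_j=\frac1{\sinh^2u_j},
\ee
and study the quantities $F=\sum f(x_j)$, where the sum runs over $j$ and over all chains. The entropy and the capacity correspond to
\be
\label{fSC}
f_S=\frac{2u}{e^{2u}-1}-\ln(1-e^{-2u}),\qquad f_C=\frac{u^2}{\sinh^2u}.
\ee
We call $f$ \emph{admissible} if it is continuous on $[0,\infty)$ and
\be
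\label{adm}
|f(x)|\le c\ln(1+x^{p/2})\quad\text{for some }p\in(1,2).
\ee
Both functions \eqref{fSC} are admissible, since they are $O(x\ln^2x)$ at zero and $O(\ln x)$ at infinity. In the same way one checks that all higher cumulants of the modular Hamiltonian and the R\'enyi entropies with $\alpha>1/2$ are admissible.

Finally, let $\Delta$ be the lattice Laplacian on $\mathbb Z$. For $k>0$ we denote by $F_\infty(k)$ the sum $\sum_jf(x_j)$ for one half of the infinite chain in the state $\gamma(k^2-\Delta)$.

\begin{theorem}
\label{t1}
Let the state be regular and $f$ admissible. Let $n\to\infty$ and $N-n\to\infty$, with $\ln N=O(\ln n)$. Then
\be
\label{area}
\frac{F}{R^{d-1}}\longrightarrow a_f=2\int_0^\infty k^{d-2}F_\infty(k)\,dk,
\ee
and the integral converges absolutely. If $d=3$ and $\gamma=O(1/\lambda)$ as $\lambda\to0$, the condition on $\ln N$ can be dropped.
\end{theorem}

The proof is in Appendix \ref{aA}. The last sentence of the theorem applies to the Minkowski ground states and their quenches, so there $N$ may be sent to infinity first. For the massless field in dS space a restriction on $N$ is to be expected, because the $l=0$ sector is sensitive to the size of the system \cite{dsnum}.

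\section{Minkowski spacetime - spherical geometry}
\label{s2}
\subsection{$(1+3)$ dimensions}
In the ground state, $F_\infty(k)$ refers to the vacuum of a homogeneous chain with squared mass $\mu=k^2+m^2$. We introduce the modulus $\kappa\in(0,1)$ by
\be
\mu=\frac{(1-\kappa)^2}{\kappa},\qquad d\mu=-\frac{\kappa'^2}{\kappa^2}\,d\kappa,\qquad\kappa'^2=1-\kappa^2 .
\ee
Let $K,E$ be the complete elliptic integrals of modulus $\kappa$, and $K',E'$ those of modulus $\kappa'$. We use the result of Peschel and Chung \cite[eqs.~(19), (20)]{peschel}, obtained with corner transfer matrices: for one half of this chain,
\be
\label{pc}
\xi_j=e^{-(2j-1)\varepsilon},\quad j=1,2,\dots,\qquad\varepsilon=\pi K'/K .
\ee
Put $W=-\sum_j\ln(1-\xi_j)$. Then $S_\infty=(1-\varepsilon\partial_\varepsilon)W$ and $C_\infty=-\varepsilon\partial_\varepsilon S_\infty$. Jacobi's product formula and Legendre's relation give
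\be
\prod_j(1-\xi_j)^{24}=16e^{-\varepsilon}\frac{\kappa'^4}{\kappa^2}=16e^{-\varepsilon}\mu(\mu+4),\qquad
\varepsilon\partial_\varepsilon=-\frac2\pi\kappa\kappa'^2KK'\partial_\kappa .
\ee
Hence
\begin{align}
S_\infty&=\frac{(1+\kappa^2)KK'}{6\pi}-\frac1{24}\ln\big(16\mu(\mu+4)\big),\label{Sinf}\\
C_\infty&=\frac{2}{3\pi^2}KK'^2\big[(1+\kappa^2)E-\kappa'^2K\big].\label{Cinf}
\end{align}
These one-dimensional quantities are known; see \cite{peschelrev} for the entropy and \cite{arias} for the capacity. By Theorem \ref{t1}, the area coefficients are their integrals over $\mu>m^2$. For the entropy the integral can be done in closed form.

\begin{theorem}
\label{t2}
For the ground state with mass $m\ge0$ in $1+3$ dimensions, $S/R^2\to a_1(m)$ and $C/R^2\to a_2(m)$, where
\begin{align}
a_1(m)&=\frac{2\ln2-1}{6}+\frac{(m^2+4)\ln(m^2+4)+m^2\ln(16m^2)-2m^2}{24}+\frac{\Psi(\kappa_m)}{6\pi},\label{a1}\\
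a_2(m)&=\frac2{3\pi^2}\int_0^{\kappa_m}\frac{\kappa'^2}{\kappa^2}KK'^2\big[(1+\kappa^2)E-\kappa'^2K\big]d\kappa .\label{a2}
\end{align}
Here $\kappa_m=\frac14(\sqrt{m^2+4}-m)^2$ and
\be
\Psi(\kappa)=\frac1\kappa\Big[(E-\kappa'^2K)(E'-\kappa^2K')-E(K'-E')\Big].
\ee
In particular,
\be
\label{const}
a_1(0)=\frac{4\ln2-1}{6}=0.29543145\ldots
\ee
\end{theorem}

\begin{proof}
The value $\kappa_m$ corresponds to $\mu=m^2$, so \eqref{a2} follows from \eqref{area} and \eqref{Cinf}. For the entropy we use the standard derivatives
\be
\begin{aligned}
\partial_\kappa E&=(E-K)/\kappa,&\qquad\partial_\kappa(E-\kappa'^2K)&=\kappa K,\\
\partial_\kappa(K'-E')&=-E'/\kappa,&\partial_\kappa(E'-\kappa^2K')&=-\kappa K'.
\end{aligned}
\ee
They give
\begin{align}
(\kappa\partial_\kappa-1)\big[(E-\kappa'^2K)(E'-\kappa^2K')\big]&=KE'-EE'-\kappa^4KK',\\
(\kappa\partial_\kappa-1)\big[E(K'-E')\big]&=KE'-EE'-KK'.
\end{align}
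Subtracting, we find\footnote{The existence of such a primitive is suggested by the recurrences for moments of products of elliptic integrals \cite{wan}.}
\be
\frac{d\Psi}{d\kappa}=\frac{1-\kappa^4}{\kappa^2}KK',\qquad\text{that is,}\qquad\frac{d\Psi}{d\mu}=-(1+\kappa^2)KK' .
\ee
Regard the right-hand side of \eqref{a1} as a function of $\mu=m^2$. Its second term has derivative $\frac1{24}\ln(16\mu(\mu+4))$. Therefore its total derivative is $-S_\infty$.

It remains to check that it vanishes as $\mu\to\infty$, that is, as $\kappa\to0$. Since $\mu+2=1/\kappa+\kappa$, the first two terms add up to $(\ln(4/\kappa)-1)/(12\kappa)+o(1)$. Up to errors $O(\kappa^2\ln\kappa)$ we have $K=E=\pi/2$, $K'=\ln(4/\kappa)$ and $E'=1$. Thus $\Psi/6\pi=-(\ln(4/\kappa)-1)/(12\kappa)+o(1)$, and \eqref{a1} follows.

Finally, as $\kappa\to1$ both $K'$ and $E'$ tend to $\pi/2$, while $E\to1$ and $\kappa'^2K\to0$. Hence $\Psi\to0$, which gives \eqref{const}.
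\end{proof}

The value \eqref{const} agrees with all six digits of the fit $0.295431$ in \cite{lohmayer}.

The integral $a_2(0)$ can be evaluated from rapidly convergent series. We split it at $\varepsilon=2\pi$. Put $v=\varepsilon/2$ on the upper range, $v=2\pi^2/\varepsilon$ on the lower range, and $y=e^{-v}\le e^{-\pi}$ on both. The theta series and their modular transforms give
\be
\begin{aligned}
\varepsilon\ge2\pi:\quad&\mu=\tfrac14(y^{-1}-8+20y-62y^3+\dots),&&C_\infty=4v^2(y^2+2y^4+12y^6+\dots),\\
\varepsilon\le2\pi:\quad&\mu=64y\prod_{j\ge1}\Big(\frac{1+y^{2j}}{1-y^{2j-1}}\Big)^8,&&C_\infty=\frac v{12}-(v^2\partial_v^2+2v\partial_v)\sum_{j\ge1}\ln(1+y^j).
\end{aligned}
\ee
Integrating the first few terms gives $0.779$ and $0.705$ for the two ranges. So $a_2(0)\simeq1.48$ and $C/S\simeq5.02$. These values are a few percent below the finite-lattice estimates $1.56$ and $5.2$ of \cite{andrzejewski}. They agree with the value close to five which that work finds at early times in dS space, where the state reduces to the flat vacuum.

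Theorem \ref{t1} also applies after a mass quench, abrupt or continuous, including a quench to $m=0$. At every fixed time the leading term of $S$ and $C$ is proportional to $R^2$. A volume term can therefore arise only if the time grows with $R$, as in the quasiparticle picture \cite{cotler}.

\subsection{$(1+2)$ dimensions}
For the circle the same functions \eqref{Sinf} and \eqref{Cinf} appear with a different measure. By Theorem \ref{t1},
\be
\label{d2}
\frac SR\to\int_{m^2}^\infty\frac{S_\infty\,d\mu}{\sqrt{\mu-m^2}},\qquad\frac CR\to\int_{m^2}^\infty\frac{C_\infty\,d\mu}{\sqrt{\mu-m^2}} .
\ee
For $m=0$ the first terms of the above series give $0.465$ and $1.34$. Their ratio is about $2.89$, to be compared with the estimate $2.92$ of \cite{andrzejewski}.

For large $\mu$ only the level $j=1$ in \eqref{pc} matters. Then $S_\infty\simeq(\varepsilon+1)e^{-\varepsilon}$ and $C_\infty\simeq\varepsilon^2e^{-\varepsilon}$, with $\varepsilon=2\ln(4\mu)+O(1/\mu)$. Consequently $C/S=4\ln m+O(1)$ as $m\to\infty$, in both dimensions.

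\section{Minkowski spacetime - strip geometry}
\label{s3}
For the strip only the direction normal to the walls is discretized. The chains have $\Lambda=k^2-\Delta$ on $N$ sites, where $k$ is the modulus of the transverse momentum. With $A_\perp$ the transverse area \cite{cotler,andrzejewski},
\be
\label{strip}
F_{\rm strip}=A_\perp\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\sum_jf\big(x_j(k)\big).
\ee
The subsystem again consists of the first $n$ sites. Its boundary has area $|\Sigma|=A_\perp$ for Dirichlet boundary conditions and $|\Sigma|=2A_\perp$ for periodic ones. For the sphere $|\Sigma|=4\pi R^2$, and for the circle $|\Sigma|=2\pi R$.

\begin{theorem}
\label{t3}
Let the state be regular and $f$ admissible. In the limit of Theorem \ref{t1},
\be
\label{univ}
\lim\frac{F_{\rm strip}}{|\Sigma|}=\int\frac{d^{d-1}k}{(2\pi)^{d-1}}F_\infty(k)=\lim\frac{F_{\rm sphere}}{|\Sigma|}.
\ee
\end{theorem}

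\begin{proof}
The first equality is proved in Appendix \ref{aA}, together with Theorem \ref{t1}. The integral equals $a_f/4\pi$ for $d=3$ and $a_f/2\pi$ for $d=2$, which gives the second.
\end{proof}

Thus the agreement of $C/S$ for the two geometries, noticed in \cite{andrzejewski}, is exact. It follows from a stronger fact: $S$ and $C$ agree separately per unit area, also out of equilibrium. For example, the massless vacuum in $1+3$ dimensions has entropy $(4\ln2-1)/24\pi$ per unit area in both cases. Both models are cut off only in the normal direction, so \eqref{univ} expresses independence of the shape within one regularization scheme.

\section{Universe expansion}
\label{s4}
From now on $d=3$.

\subsection{De Sitter space}
Let $a=1/(H\tau)$ with $\tau=-\eta>0$, and $\nu=\sqrt{9/4-m^2/H^2}$. The Bunch-Davies wave function of a chain is proportional to $\exp[-\frac12\phi^T(X^{-1}-ib)(\Lambda)\,\phi]$, where
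\be
\label{bd}
X=\frac{\mX(z)}\omega,\qquad b=\frac12\partial_\eta\ln X=-\frac{z\partial_z\ln\mX}{2\tau},\qquad\mX=\frac{\pi z}2H_\nu^{(1)}(z)H_\nu^{(2)}(z),\qquad z=\omega\tau .
\ee
Equivalently, $Y=bX$ and $P=X^{-1}+b^2X$. The state is regular, so the area law \eqref{area} holds at every $\eta<0$ with some coefficient $a_f(\eta)$.

To describe the limit $\eta\to0^-$, assume $0\le m^2<5H^2/4$, that is, $1<\nu\le3/2$. Define
\be
k_*^{2\nu}=\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi(\nu-1)}\,\tau^{2-2\nu},\qquad I_f=\int_0^\infty f(w^{-2\nu})\,dw .
\ee
Note that $k_*\to\infty$ while $k_*\tau\to0$. Modes with transverse momentum of order $k_*$ thus lie far outside the horizon.

\begin{theorem}
\label{t4}
Let $1<\nu\le3/2$ and let $f$ be admissible. As $\eta\to0^-$,
\begin{itemize}
\item[(a)] $F/k_*^2\to n(n+1)\,t_n^{1/\nu}I_f$ for every fixed $1\le n<N$;
\item[(b)] $a_f(\eta)/k_*^2\to I_f$.
\end{itemize}
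For the entropy and the capacity,
\be
\label{IS}
I_S=\frac{\pi^{3/2}\,\Gamma\big(1-\frac1{2\nu}\big)}{4\sin\big(\frac\pi{2\nu}\big)\,\Gamma\big(\frac32-\frac1{2\nu}\big)},\qquad I_C=\frac{2}{2\nu-1}\,I_S .
\ee
\end{theorem}

Since $n(n+1)t_n^{1/\nu}/R^2\to1$, the limits of large radius and late time commute.

\begin{proof}
The power series of the Bessel functions give
\be
\mX=\frac{4^\nu\Gamma(\nu)^2}{2\pi}z^{1-2\nu}e_1(z),\qquad e_1=1+\frac{z^2}{2(\nu-1)}+O(z^{2\nu}),
\ee
where $e_1>0$ is a convergent series in $z^2$ and $z^{2\nu}$. Using $\partial_\lambda=(z/2\lambda)\partial_z$ we obtain
\be
\label{small}
\partial_\lambda b=-\frac{\tau\,e_2(z)}{2(\nu-1)},\qquad\frac{\tau X}{2(\nu-1)}=\Big(\frac{k_*^2}\lambda\Big)^\nu e_1(z),
\ee
with $e_2\to1$ as $z\to0$. On $0<z\le1$ the functions $e_1$, $1/e_1$, $e_2$ and all their $z\partial_z$ derivatives are bounded. For large $z$ we have the differentiable expansion $\mX=1+O(z^{-2})$. Hence, for all $\lambda$ and $\tau$,
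\be
\label{global}
|\partial_\lambda\ln X|\le\frac c\lambda,\qquad X|\partial_\lambda b|\le c\Big[\frac1\lambda+\Big(\frac{k_*^2}\lambda\Big)^\nu\Big].
\ee

We now prove (a), allowing constants to depend on $N$ and assuming $k_*\ge1$. Let $l\ge1$ and $\Lambda_*=L^2D^{-2}$. The spectra of $\Lambda$ and $\Lambda_*$ lie in $[L^2/c,cL^2]$, and $\Lambda-\Lambda_*=\Lambda^0$ is a fixed matrix. On-site phases and rescalings do not affect entanglement. With the diagonal matrix $U=X(\Lambda_*)^{1/2}$ we may therefore replace $X(\Lambda)$ and $b(\Lambda)$ in the wave function by
\be
\label{hat}
\hat X=U^{-1}X(\Lambda)U^{-1},\qquad\hat b=U\big[b(\Lambda)-b(\Lambda_*)\big]U .
\ee
The blocks of the new $\gamma$ are $\hat X$, $\hat X\hat b$, $\hat b\hat X$ and $\hat X^{-1}+\hat b\hat X\hat b$. Put $L=k_*y$. The bounds \eqref{global} and the Lipschitz inequality \eqref{ps} give
\be
\|\hat X^{\pm1}-1\|\le cL^{-2},\qquad\|\hat b\|\le c(L^{-2}+y^{-2\nu}).
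\ee
By \eqref{weyl}, the contribution of one chain is then at most $cy^{-2p}$ for $y\ge1$ and $c\ln(2/y)$ for $y\le1$. The chain $l=0$ is treated in the same way with $\Lambda_*=1$, and contributes $O(\ln k_*)$.

Let $\tau\to0$ with $L/k_*\to y>0$. Then $\hat X\to1$. By \eqref{small}, on $[L^2/c,cL^2]$ the function $b$ is affine up to a remainder with derivative $o(\tau)$. Hence $\hat b_{ij}\to-(ij/y^2)^\nu\Lambda^0_{ij}$. The limiting state is a product of oscillator vacua multiplied by a quadratic phase. Only one factor of this phase crosses the cut, namely $\exp(ig\phi_n\phi_{n+1})$ with
\be
g=t_n\big(n(n+1)/y^2\big)^\nu .
\ee
After the other factors are removed, the site $n$ has $X=1$, $Y=0$ and $P=1+g^2$. So there is a single nonzero $x_j$, equal to $g^2$. Dominated convergence in the sum over $l$ gives $F/k_*^2\to\int_0^\infty f(g^2)\,2y\,dy$, which is (a). Part (b) needs bounds for the infinite chain, and is proved in Appendix \ref{aC}.

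To compute $I_S$ and $I_C$, substitute $w=\sinh^{1/\nu}u$ and put $\theta=2-1/\nu$. Since $df_S/du=-u/\sinh^2u$, integration by parts yields
\be
I_S=\int_0^\infty\frac{u\,du}{\sinh^\theta u},\qquad I_C=\frac1\nu\int_0^\infty\frac{u^2\cosh u}{\sinh^{\theta+1}u}\,du=\frac2{\nu\theta}\,I_S .
\ee
All boundary terms vanish, and $\nu\theta=2\nu-1$. For $0<\theta<1$, differentiate Euler's integral $\int_0^\infty e^{-2su}\sinh^{-\theta}u\,du=2^{\theta-1}B(s+\theta/2,1-\theta)$ at $s=0$. The reflection and duplication formulae then give
\be
\int_0^\infty\frac{u\,du}{\sinh^\theta u}=\frac{\pi^{3/2}\,\Gamma(\theta/2)}{4\sin(\pi\theta/2)\,\Gamma((1+\theta)/2)} .
\ee
Both sides are analytic for $0<{\rm Re}\,\theta<2$, which proves \eqref{IS}.
\end{proof}

For the massless field $\nu=3/2$ and $k_*^2=|\eta|^{-2/3}$. For every $n$ and $N$ we obtain
\be
S\sim C\sim\frac{\pi^{3/2}\,\Gamma(2/3)}{2\sqrt3\,\Gamma(7/6)}\;\frac{R^2}{t_n^{1/3}|\eta|^{2/3}},\qquad\eta\to0^-,
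\ee
where the numerical factor is approximately $2.346$. This proves the limit $C/S\to1$ found in \cite{andrzejewski}, and explains why it does not depend on the radius.

It was suggested there that this limit may reflect the dS/CFT correspondence, because $C=S$ for certain holographic theories \cite{boer}. Theorem \ref{t4} shows that the value one is special to $m=0$. The limit
\be
\frac CS\longrightarrow\frac{2}{\sqrt{9-4m^2/H^2}-1}
\ee
increases from one towards two as $m^2$ grows to $5H^2/4$. It is fixed by the power law $X\propto k^{-2\nu}$ of the superhorizon modes and by the number of transverse dimensions. We also stress that for $\tau<1$ the physical lattice spacing exceeds the Hubble radius \cite{dsnum}. The late-time laws are thus properties of the lattice model with all values of $l$ included.

\subsection{Radiation-dominated era and quenches in de Sitter space}
Suppose that the field starts in the Bunch-Davies state and that its mass changes at $\eta_0<0$. Then $M^2$ is bounded on $[\eta_0,\eta]$ for each $\eta<0$, so the state remains regular. Theorems \ref{t1} and \ref{t3} give the area law at every such time. This establishes, in the limit of large radius, the absence of a volume term seen numerically in \cite{andrzejewski}.

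The same argument applies after a transition to the radiation-dominated era with $a$ and $a'$ continuous. The difference is that the conformal time is now unbounded and can become comparable with any $R$. The volume terms reported in \cite{cosmo,andrzejewski} can survive at large $R$ only if the time grows with the radius. After a quench in dS space the remaining conformal time is only $|\eta_0|$.

\section{Conclusions}
\label{s5}
We have proved that the entropy, the capacity and a wide class of related quantities obey an area law on the radial lattice, with the same coefficient per unit area as for the strip. No mass gap is needed, and the state may depend on time. For the Minkowski vacuum in $1+3$ dimensions the entropy coefficient has a closed form for every mass, and equals $(4\ln2-1)/6$ at $m=0$. For light fields in dS space we have found the late-time growth and the limit $C/S\to2/(2\nu-1)$.

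Several questions remain. Our estimates are for fixed time, so they do not cover the volume law in the regime $t\propto R$. They do not control subleading terms such as the universal logarithm. The capacity coefficient has been reduced to a single integral, for which we have no closed form. It would also be natural to complete the late-time analysis for $m^2\ge5H^2/4$.

\appendix
\section{Proof of the area law}
\label{aA}
Here we prove Theorem \ref{t1} and the first equality in \eqref{univ}. We write $F_\Lambda=\sum_jf(x_j)$ for a single chain, and for the sphere we set $k=L/(n+1)$. Constants $c$ do not depend on $n$, $N$, $l$ or $k$. We fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Singular values are denoted by $s_j$ and Schatten norms by $\|\cdot\|_p$. Controlling entropies by Schatten norms is an idea familiar from free fermions, see e.g. \cite{lss}.

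\subsection{Reduction to the off-diagonal block}
Let $\Pi$ be the projector onto $\mA$. Put $T[h]=\Pi h(\Lambda)(1-\Pi)$ and $T=T[\gamma]$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the condition $\det\gamma=1$ gives $(J\gamma)^2=-1$. The $\mA\mA$ block of this identity reads
\be
G:=JTJT^T=-1-(J\gamma_\mA)^2,\qquad\gamma_\mA=\Pi\gamma(\Lambda)\Pi .
\ee
The eigenvalues of $J\gamma_\mA$ are $\pm i\coth u_j$. So the eigenvalues of $G$ are the $x_j$, each taken twice. For the infinite chain $T$ is compact, by \eqref{lip} below, and the $x_j$ are determined in the same way.

The inequalities of Weyl and Horn \cite[Ch.~1]{simon} bound the product of the $i$ largest eigenvalues of $G$ by $\prod_{j\le i}s_j(T)^2$. Since $\ln(1+x^{p/2})$ and $x^{p/2}$ are increasing convex functions of $\ln x$, it follows that
\be
\label{weyl}
|F_\Lambda|\le c\,\Phi(T),\qquad\Phi(T):=\sum_j\ln\big(1+s_j(T)^p\big),\qquad\sum_jx_j^{p/2}\le\|T\|_p^p .
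\ee
We shall also use
\be
\label{phi}
\Phi(T_1+T_2)\le4\Phi(T_1)+4\Phi(T_2),\qquad\Phi(T)\le c_\rho\sum_js_j(T)^\rho\quad(0<\rho\le p).
\ee
The first bound follows from $s_{2j-1}(T_1+T_2)\le s_j(T_1)+s_j(T_2)$ and $1+(s+s')^p\le(1+s^p)^2(1+s'^p)^2$. It allows us to treat the entries of $\gamma$ separately.

Potapov and Sukochev \cite{potapov} proved that, for self-adjoint $A_1,A_2$, Lipschitz $h$ and $1<p<\infty$,
\be
\label{ps}
\|h(A_1)-h(A_2)\|_p\le c_p\sup|h'|\;\|A_1-A_2\|_p .
\ee
Take $A_1=\Lambda$ and $A_2=\Pi\Lambda\Pi+(1-\Pi)\Lambda(1-\Pi)$. Their difference has rank two and norm at most $9/8$, and $h(A_2)$ commutes with $\Pi$. Therefore
\be
\label{lip}
\|T[h]\|_p\le c\sup|h'|,
\ee
where the supremum may be restricted to any interval containing the spectrum of $\Lambda$.

\subsection{The centrifugal barrier}
The following estimate replaces a spectral gap. Let $\Pi'$ project onto the sites $j\le n+1$.

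\begin{lemma}
\label{l1}
For every integer $r\ge1$ there is $l_r\geq1$ such that, for $l\ge l_r$ and all $n<N$,
\be
\label{cent}
\|\Pi'\Lambda^{-i}\|\le(2/k^2)^i,\qquad i=0,\dots,r .
\ee
\end{lemma}

\begin{proof}
We use a conjugation of the Combes-Thomas type \cite{ct}, with power weights. For real $s$, the symmetric part of $D^s\Lambda D^{-s}$ is $\Lambda+V$. The only nonzero entries of $V$ are
\be
V_{j,j+1}=V_{j+1,j}=-t_j\big[\cosh\big(s\ln(1+1/j)\big)-1\big]=O(j^{-2}).
\ee
Thus $\|DVD\|\le c_s$, while $D\Lambda D\ge L^2$. For large $l$ the symmetric part of $D^{1+s}\Lambda D^{1-s}$ is therefore at least $L^2/2$. Hence $\|D^{s-1}\Lambda^{-1}D^{-s-1}\|\le2/L^2$. Multiplying these operators for $s=1-2i,3-2i,\dots,-1$ gives $\|D^{-2i}\Lambda^{-i}\|\le(2/L^2)^i$. Finally, $\|\Pi'D^{2i}\|=(n+1)^{2i}$.
\end{proof}

For the strip and for the infinite chain, \eqref{cent} is immediate from $\Lambda\ge k^2$.

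The commutator $[\Pi,\Lambda]=\Pi'[\Pi,\Lambda]\Pi'$ has rank two, and
\be
[\Pi,\Lambda^{-r}]=-\sum_{i=1}^r\Lambda^{-i}[\Pi,\Lambda]\Lambda^{i-r-1}.
\ee
So \eqref{cent} gives $\|T[\lambda^{-r}]\|_p\le ck^{-2r-2}$. We also have $T[\lambda^{-r}h]=\Pi\Lambda^{-r}T[h]+T[\lambda^{-r}]h(\Lambda)(1-\Pi)$. Together with \eqref{lip} this yields
\be
\label{sing}
\|T[\lambda^{-r}h]\|_p\le ck^{-2r}\big(\sup|h'|+k^{-2}\sup|h|\big).
\ee

We now fix $\rho=1/(8\beta+8)$, an integer $q>1/\rho$ and an integer $r>\beta+q$. For the sphere we assume $l\ge l_r$; the remaining values of $l$ are treated at the end of Appendix \ref{smallk}.

\subsection{Large transverse momenta}
Let $k\ge1$. An on-site rescaling replaces the entries of $\gamma$ by $kX$, $Y$ and $P/k$. By \eqref{R1} and \eqref{R2}, each of these functions $g$ satisfies
\be
|g|+\lambda|g'|\le c(k^2/\lambda)^{\beta+1}\quad(\lambda\le2k^2),\qquad|g'|\le ck^{-2}\quad(\lambda\ge k^2).
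\ee
Apply \eqref{lip} to $g\,(1-\chi(\lambda/k^2))$. Apply \eqref{sing} to $h=\lambda^rg\,\chi(\lambda/k^2)$, for which $|h|\le ck^{2r}$ and $|h'|\le ck^{2r-2}$. We obtain $\|T[g]\|_p\le ck^{-2}$, and hence
\be
\label{uv}
|F_\Lambda|\le ck^{-2p},\qquad k\ge1 .
\ee

\subsection{Small transverse momenta}
\label{smallk}
For small $k$ the norm of $T$ may be large. We show that $T$ is nevertheless close to an operator of low rank.

\begin{lemma}
\label{l2}
Let $0<\delta\le1$ and $1/q<\rho\le1$. Let $h\in C^q[0,\infty)$ vanish for $\lambda\ge8$ and satisfy $|h^{(i)}|\le B(\lambda+\delta)^{-i}$ for $0\le i\le q$. Let $w$ be a rational function, bounded at infinity, with at most $r$ poles, all outside the spectrum of $\Lambda\geq0$. Assume $\|\Pi w(\Lambda)\|\le c$. Then
\be
\Phi(T[wh])\le cB^\rho\big(1+\ln(1/\delta)\big)^2 .
\ee
\end{lemma}

\begin{proof}
Put $\lambda_i=8\cdot2^{-i}$, and let $I$ be the first index with $\lambda_I\le\delta$. Write $h=\sum_{i=0}^Ih_i$, where
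\be
h_i=h\,[\chi(\lambda/\lambda_i)-\chi(\lambda/\lambda_{i+1})]\quad(i<I),\qquad h_I=h\,\chi(\lambda/\lambda_I).
\ee
On the support of $h_i$ we have $\lambda\le2\lambda_i$ and $\lambda+\delta\ge\lambda_i/2$. So, as a function of $y=\lambda_i/(\lambda+\lambda_i)\in[0,1]$, each $h_i$ has $C^q$ norm at most $cB$. By Jackson's approximation theorem, for each $e\ge0$ it differs from a polynomial in $y$ of degree $e$ by at most $cB(e+1)^{-q}$. Summing over $i$, we get a rational function $Q$ with at most $e(I+1)$ poles, all negative, such that
\be
\sup_{\lambda\ge0}|h-Q|\le c(I+1)B(e+1)^{-q}.
\ee
The same bound holds for $\|T[wh]-T[wQ]\|$, because $\|\Pi w(\Lambda)\|\le c$.

The function $wQ$ is a product of at most $e(I+1)+r$ factors of the form $c_1+c_2/(\lambda-\zeta)$. Evaluated at $\Lambda$, each factor has a commutator with $\Pi$ of rank at most two. Thus $T[wQ]$ has rank at most $2e(I+1)+2r$, and
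\be
s_j(T[wh])\le c(I+1)B(e+1)^{-q}\quad\text{for }j>2e(I+1)+2r .
\ee
The first $2r$ singular values are at most $cB$. Since $q\rho>1$, we find $\sum_js_j^\rho\le cB^\rho(I+1)^2$, and \eqref{phi} completes the proof.
\end{proof}

Let $k\le1$ and let $g$ be an entry of $\gamma$. The function $g(1-\chi)$ has a bounded derivative, so its contribution to $\Phi$ is bounded. For the rest we write
\be
g\chi=wh,\qquad w=(1+k^2/\lambda)^r .
\ee
By \eqref{cent}, $\|\Pi w(\Lambda)\|\le3^r$. By \eqref{R1}, for $i\le q$,
\be
|h^{(i)}|\le c\lambda^{r-\beta-i}(\lambda+k^2)^{-r}\le ck^{-2\beta}(\lambda+k^2)^{-i}.
\ee
Lemma \ref{l2} with $\delta=k^2$ now gives
\be
\label{ir}
|F_\Lambda|\le ck^{-2\beta\rho}\big(1+\ln(1/k)\big)^2\le ck^{-1/2},\qquad k\le1 .
\ee

It remains to bound the finitely many chains with $l<l_r$. Write $\phi_j/j^{(d-1)/2}$ as a telescoping sum of the differences in \eqref{form}. The Cauchy-Schwarz inequality gives
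\be
\label{cs}
\phi_j^2\le j^{d-1}\sum_{i=j}^N\Big(i+\frac12\Big)^{1-d}\,\phi^T\Lambda\phi\le N\,\phi^T\Lambda\phi .
\ee
Hence $\Lambda\ge N^{-2}$, and \eqref{cent} holds for every $r$ with $k$ replaced by $1/N$. The first bound in \eqref{ir} then applies with $k=1/N$ and arbitrarily small $\rho$. If $\ln N=O(\ln n)$, these chains contribute $o(n)$.

For $d=3$ the first inequality in \eqref{cs} gives $(\Lambda^{-1})_{jj}\le j$ for all $N$. If $\gamma=O(1/\lambda)$, the chains with $l<l_r$ therefore satisfy $\coth u_j\le\|\gamma_\mA\|\le cn^2$. They contribute $O(n\ln n)=o(n^2)$, with no condition on $N$.

\subsection{The limit}
\label{limit}
Consider a sequence of chains with $n\to\infty$, $N-n\to\infty$ and $k\to k_0>0$. Shift the sites so that the cut lies at the origin, and extend $\Lambda$ by zero to $\ell^2(\mathbb Z)$. On finitely supported vectors $\Lambda$ converges to the bounded operator $k_0^2-\Delta$. Hence $(1+\Lambda)^{-1}$ converges strongly. The operator
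\be
[\Pi,(1+\Lambda)^{-1}]=-(1+\Lambda)^{-1}[\Pi,\Lambda](1+\Lambda)^{-1}
\ee
then converges in trace norm, because $[\Pi,\Lambda]$ lives on two fixed sites. By the Leibniz rule, so does $T[Q]$ for every polynomial $Q$ in $1/(1+\lambda)$.

Split an entry of $\gamma$ as $g=g\chi(\lambda/\delta)+g_\delta$. By \eqref{sing}, the first part contributes $O(\delta)$ to $\|T[g]\|_p$, uniformly along the sequence and for the limiting chain. The derivative $g_\delta'$ is continuous on $[0,\infty)$ and vanishes at infinity. By the Stone-Weierstrass theorem it is a uniform limit of linear combinations of $(1+\lambda)^{-i}$ with $i\ge2$, that is, of derivatives $Q'$. Using \eqref{lip}, we conclude that $T$ converges in $\|\cdot\|_p$ to its counterpart for the infinite chain. This holds for every $p\in(1,2)$.

In particular, the compact operators $G$ converge in norm. Their nonzero eigenvalues thus converge, with multiplicities. Choose $1<p'<p$. By \eqref{adm} and \eqref{weyl}, the eigenvalues below $\delta$ contribute at most $c\,\delta^{(p-p')/2}\|T\|_{p'}^{p'}$ to $F_\Lambda$. Therefore
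\be
\label{point}
F_\Lambda\to F_\infty(k_0).
\ee

Finally, write the sum over $l\ge l_r$, divided by $R^{d-1}$, as the integral of a step function of $k_0$, with $l=\lfloor(n+1)k_0\rfloor$. By \eqref{point}, the integrand tends to $2k_0^{d-2}F_\infty(k_0)$. By \eqref{uv} and \eqref{ir}, it is bounded by $ck_0^{d-2}\min(k_0^{-1/2},k_0^{-2p})$. This bound is integrable, since $p>1$ and $d\le3$. Dominated convergence proves Theorem \ref{t1}.

For the Dirichlet strip, \eqref{uv}, \eqref{ir} and \eqref{point} apply directly to the integrand of \eqref{strip}. For the periodic strip $[\Pi,\Lambda]$ has one term for each wall, which changes only the constants in the bounds. Up to an arbitrarily small error in trace norm, $T[Q]$ is then a sum of two matrices supported near the respective walls. The walls move apart, so in the limit we get a direct sum of two copies of the half-chain operator. Hence $F_\Lambda\to2F_\infty(k)$, which completes the proof of Theorem \ref{t3}.

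\section{Regularity of the states}
\label{aB}
The ground state has $\gamma={\rm diag}\big((\lambda+m^2)^{-1/2},(\lambda+m^2)^{1/2}\big)$, which satisfies \eqref{R1} and \eqref{R2} for every $m\ge0$.

For the Bunch-Davies state, the entries of $\gamma$ are bilinear in $\sqrt\tau H_\nu^{(1,2)}(\omega\tau)$ and their time derivatives. The series of these functions in powers and logarithms of $z$ give \eqref{R1}. In the product \eqref{bd} the oscillating factors of Hankel's expansions cancel. This leaves an asymptotic series $\mX=1+O(z^{-2})$, which may be differentiated term by term. Hence $b/\omega=O(z^{-3})$, and \eqref{R2} follows.

Under \eqref{ham}, $\gamma$ evolves into $\mathcal U\gamma\,\mathcal U^T$, where $\mathcal U$ is the fundamental matrix of $\ddot\phi+(\lambda+M^2)\phi=0$. Since $\mathcal U$ is entire in $\lambda$, condition \eqref{R1} is preserved. To check \eqref{R2}, measure $t$ from the initial time and write $Z\mathcal UZ^{-1}=e^{\omega tJ}V$. Then
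\be
\dot V=-\frac{M^2(t)}\omega\,e^{-\omega tJ}\begin{pmatrix}0&0\\1&0\end{pmatrix}e^{\omega tJ}\,V,\qquad V(0)=1 .
\ee
On a bounded time interval, the coefficient matrix and its $\omega$-derivative are $O(1/\omega)$. By Gronwall's inequality, so are $V-1$ and $\partial_\omega V$. Therefore
\be
\mE(t)=e^{\omega tJ}\big[V(1+\mE(0))V^T-1\big]e^{-\omega tJ}
\ee
satisfies \eqref{R2}.

\section{Late-time limit of the area coefficient}
\label{aC}
We prove part (b) of Theorem \ref{t4}. Assume $k_*\ge1$ and put $k=k_*y$. For the infinite chain we use the transformation \eqref{hat} with $\Lambda_*=k^2$. The state becomes $\hat\gamma(-\Delta)$, where $\hat\gamma$ has the entries $\hat X$, $\hat b\hat X$ and $\hat X^{-1}+\hat b^2\hat X$, with
\be
\hat X(s)=\frac{X(k^2+s)}{X(k^2)},\qquad\hat b(s)=X(k^2)\big[b(k^2+s)-b(k^2)\big].
\ee
The spectrum of $-\Delta$ is the interval $0\le s\le4$.

For fixed $y$ and $\tau\to0$, eq.~\eqref{small} shows that $\hat X\to1$ and $\hat b\to-y^{-2\nu}s$ in $C^1[0,4]$. By \eqref{lip}, $T$ converges in $\|\cdot\|_p$ for all $p\in(1,2)$. The limiting state has the form found in the proof of (a), with $g=y^{-2\nu}$. As in Appendix \ref{limit}, it follows that $F_\infty(k_*y)\to f(y^{-4\nu})$.

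For $y\ge1$, eq.~\eqref{global} gives $\|\partial_s\hat\gamma\|\le cy^{-2}$ on $[0,4]$. Hence $|F_\infty|\le cy^{-2p}$.

For $y\le1$ and $0\le s\le8$, we have $z\le\tau\sqrt{k_*^2+8}\le1$ once $\tau$ is small. Moreover, $k^2+s\ge y^2+s$ and $(k^2+s)/k^2\le9/y^2$. By \eqref{small}, the $i$-th derivatives of $\hat X^{\pm1}$ and $\hat b$ are then bounded by $c_iy^{-2\nu}(s+y^2)^{-i}$. Apply Lemma \ref{l2} to the operator $-\Delta$ and the entries of $\hat\gamma(s)\chi(s/4)$, with $w=1$, $\delta=y^2$ and $B=cy^{-6\nu}$. Taking $\rho$ small and $q>1/\rho$, we get $|F_\infty|\le cy^{-1/2}$.

Both bounds are uniform in $\tau$. Dominated convergence gives
\be
\frac{a_f(\eta)}{k_*^2}=\int_0^\infty F_\infty(k_*y)\,2y\,dy\longrightarrow\int_0^\infty f(y^{-4\nu})\,2y\,dy=I_f .
\ee

\end{document}
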